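\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Hs}{\mathcal{H}^\star}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
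\newcommand{\BSDE}{\mathrm{BSDE}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Type--I backward stochastic Volterra integral equations with diagonal terms:
a short proof of well--posedness, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the well--posedness theorem of Hern\'andez and Possama\"i for multidimensional
type--I backward stochastic Volterra integral equations whose generator involves the
diagonals of both $Y$ and $Z$. The original proof uses a Lipschitz bound on the
differentiated generator which is not among its hypotheses. We show by an explicit example
that uniqueness fails without a condition of this kind. Assuming a weaker form of that
bound, we prove every conclusion of the theorem from a single estimate, by a contraction
acting on the diagonal alone. The \emph{a priori} estimate and the equivalence with a
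system of BSDEs are proved under the original hypotheses.
\end{abstract}

\section{Introduction}

This note deals with backward stochastic Volterra integral equations (BSVIEs) of the form
\begin{equation}\label{eq:bsvie}
Y^s_t=\xi(s)+\int_t^T f_r(s,Y^s_r,Z^s_r,Y^r_r,Z^r_r)\,\dd r
-\int_t^T (Z^s_r)^\top\dd X_r-\int_t^T\dd N^s_r,\quad (s,t)\in[0,T]^2,
\end{equation}
where $X$ is a continuous martingale and each $N^s$ is a martingale orthogonal to $X$.
When the data do not depend on $s$, this is a backward stochastic differential equation
(BSDE), see El Karoui, Peng and Quenez \cite{EPQ}. The study of BSVIEs was developed by Lin
\cite{Lin} and Yong \cite{Yong}. Wang \cite{Wang} and Hamaguchi \cite{Ham} solved
\eqref{eq:bsvie} in a Brownian filtration when $Z^r_r$ is absent. That term arises in
time--inconsistent control, see Wang and Yong \cite{WY}, and it is the source of the
difficulty: bounds on each $Z^s$ say nothing about the diagonal.

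\medskip
The general equation was addressed by Hern\'andez and Possama\"i \cite{HP}; all our
references are to their 2020 preprint. Their main result, \cite[Theorem 4.3]{HP}, asserts
that \eqref{eq:bsvie} is equivalent to an infinite system of BSDEs, that it has a unique
solution, and that \emph{a priori} and stability estimates hold. They assume that $f$ and
$\partial_sf$ are Lipschitz continuous. Their contraction argument, however, also uses that
the generator $\nabla f$ of the equation differentiated in $s$ is Lipschitz continuous. Lei
and Pun \cite{LP} pointed out that the method depends on this property, and that it is
restrictive. They treated nonlinear generators in a Brownian filtration, for bounded and
Malliavin differentiable data. Hern\'andez \cite{Her} extended the method of \cite{HP} to
quadratic generators and small data, working in BMO spaces.

\medskip
We cannot prove \cite[Theorem 4.3]{HP} exactly as printed, because \emph{its uniqueness and
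stability assertions are false}: Theorem \ref{thm:counter} exhibits bounded data which
satisfy all its hypotheses and admit two solutions. What we prove, in Theorem
\ref{thm:main}, is the following. The equivalence and the \emph{a priori} estimate hold
under the printed hypotheses. Existence, uniqueness and stability hold, in the same spaces
and with the same estimates, once the inequality used in the original proof is assumed. We
need only a weaker form of it, which also admits generators that are nonlinear in all their
arguments. We do not decide whether existence holds under the printed hypotheses alone.

\medskip
The argument is short. Replace $(Y^r_r,Z^r_r)$ in the generator by a given process
$\theta$, solve the resulting BSDEs for $\Theta^s=(Y^s,Z^s)$, and call $\Phi(\theta)$ the
diagonal of $\Theta$. In the $L^2$ norm with weight $\e^{ct}$, the differences
corresponding to two inputs satisfy
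\[
\|\delta\Theta^s\|_c\le Cc^{-1/2}\|\delta\theta\|_c,\qquad
\|\partial_s\delta\Theta^s\|_c\le C\|\delta\theta\|_c,\qquad
\|\delta\Phi\|_c^2\le\|\delta\Theta^0\|_c^2
+2\int_0^T\|\delta\Theta^s\|_c\|\partial_s\delta\Theta^s\|_c\,\dd s .
\]
One small factor in the product is enough, and $\Phi$ is a contraction for large $c$. Thus
the system of BSDEs, and the fixed point in nine components used in \cite{HP}, are not
needed to solve \eqref{eq:bsvie}. Nor are separate proofs of the \emph{a priori} and
stability estimates, local times, or Malliavin calculus.

\medskip
Several ingredients are borrowed. Defining the diagonal through the derivative in $s$ comes
from \cite{Ham,HP}, and the identity behind the third inequality is in
\cite[Lemma 6.1]{HP}. A direct contraction in a weighted norm was used in \cite{Ham} for
the diagonal of $Y$. Differentiation of BSDEs in a parameter goes back to \cite{EPQ}, and
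the use of Fefferman's inequality for BSDEs with BMO coefficients to Delbaen and Tang
\cite{DT}. BMO bounds on $\partial_sZ$ appear in \cite{Her,LP}. We prove each of these
tools in the form we need.

\medskip
Section \ref{sec:prelim} sets up the spaces, and Section \ref{sec:wp} states the
well--posedness results. The counterexample is in Section \ref{sec:counter}. The proofs of
the positive results occupy Section \ref{sec:analysis}, which can be read without Section
\ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The stochastic basis}

Let $(\Omega,\Fc_T,(\Fc_t)_{t\in[0,T]},\Pb)$ satisfy the usual conditions, and write
$\E_t:=\E[\,\cdot\,|\Fc_t]$. Let $X$ be a continuous $\R^n$--valued martingale with
$\dd\langle X\rangle_t=\sigma_t\sigma_t^\top\dd t$, where $\sigma$ is bounded, predictable
and $\R^{n\times m}$--valued. This includes the canonical setting of \cite{HP}. Neither
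invertibility of $\sigma$ nor a martingale representation property is assumed.

Let $E:=\R^d\times\R^{n\times d}$. At time $t$, we measure $\theta=(y,z)\in E$ by the
Euclidean seminorm
\[
|\theta|^2:=|y|^2+|\sigma_t^\top z|^2 .
\]
Integrands $Z$ matter only through $\sigma^\top Z$. We always take the representative whose
columns lie in the range of $\sigma_t$, on which this seminorm is a norm.

\subsection{Functional spaces and norms}

For $c\ge0$ and a scalar or $E$--valued process $\theta$, set
$\|\theta\|_c^2:=\E\int_0^T\e^{ct}|\theta_t|^2\dd t$. We use the following spaces.
\begin{itemize}
\item $\Lc^2:=L^2(\Omega,\Fc_T,\Pb)$, and $\Lb^{1,2}$ is the space of progressive processes
$\alpha$ with $\|\alpha\|_{\Lb^{1,2}}:=\|\int_0^T|\alpha_r|\dd r\|_{\Lc^2}<\infty$.

\item $\Lc^{2,2}$ and $\Lb^{1,2,2}$ are the spaces of continuous maps from $[0,T]$ to
$\Lc^2$ and to $\Lb^{1,2}$, with the supremum norm.

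\item $\K$ is the Hilbert space of progressive $E$--valued processes with
$\|\theta\|_0<\infty$, identified when equal $\dd t\otimes\dd\Pb$--a.e.

\item $\B=\mathbb S^2\times\mathbb H^2\times\mathbb M^2$ is the Banach space of triples
$U=(Y,Z,N)$, with $Y$ c\`adl\`ag and adapted, $Z$ predictable, and $N$ a c\`adl\`ag
martingale orthogonal to $X$ with $N_0=0$, such that
\[
\tn{U}_c^2:=\E\bigg[\sup_{t\le T}\e^{ct}|Y_t|^2+\int_0^T\e^{ct}|\sigma_t^\top Z_t|^2\dd t
+\int_0^T\e^{ct}\dd[N]_t\bigg]<\infty .
\]
Here $[N]$ is the trace of the quadratic variation. We write $\Theta:=(Y,Z)$, and likewise
for decorated symbols. Note that $\|\Theta\|_c\le(1\vee\sqrt T)\tn{U}_c$.

\item $\Hs$ is the space of jointly measurable families $(U^s)_{s\in[0,T]}$ such that
$s\mapsto U^s\in\B$ is continuous, $s\mapsto Z^s_t(\omega)$ is continuous for
$\dd t\otimes\dd\Pb$--a.e.\ $(t,\omega)$, and the diagonal
$\D\Theta:=(\Theta^t_t)_{t\in[0,T]}$ belongs to $\K$. We set
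$\|U\|_{\Hs}:=\sup_s\tn{U^s}_0+\|\D\Theta\|_0$.
\end{itemize}
Different values of $c$ give equivalent norms, and the norm of $\Hs$ is equivalent to the
one in \cite{HP}. We say that $U\in\B$ \emph{solves $\BSDE(\zeta,F)$}, with \emph{driver}
$F$, if
\[
Y_t=\zeta+\int_t^TF_r\,\dd r-\int_t^TZ_r^\top\dd X_r-\int_t^T\dd N_r,
\quad t\in[0,T],\ \Pb\text{--a.s.}
\]

\begin{remark}\label{rem:diag}
Some rule for choosing a version of $Z$ is needed, since the diagonal is a null set. As in
\cite[Lemma 6.1]{HP}, we use the version that is continuous in $s$. Two families in $\Hs$
which agree in $\B$ for each $s$ then have the same diagonal in $\K$. For $Y$ this is
Fubini's theorem, and for $Z$ it follows by comparing them at rational $s$.
\end{remark}

\section{Well--posedness of type--I BSVIEs}\label{sec:wp}

The data are a jointly measurable $\R^d$--valued family $\xi(s)$ and a jointly measurable
$\R^d$--valued generator $f_t(s,\theta,w)$, progressive in $(t,\omega)$. Here
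$\theta=(y,z)\in E$, and $w=(u,v)\in E$ is the slot for the diagonal. We put
$\tilde f_t(s):=f_t(s,0,0)$ and, for $p\in E$,
\[
\nabla f_t(s,p,\theta,w):=\partial_sf_t(s,\theta,w)+\partial_\theta f_t(s,\theta,w)\,p .
\]

\begin{assumption}\label{A1}
\begin{enumerate}
\item[$(i)$] The maps $(s,\theta)\mapsto f_t(s,\theta,w)$ and $s\mapsto\xi(s)$ are
continuously differentiable.
\item[$(ii)$] There is $L>0$ such that, for $\varphi\in\{f,\partial_sf\}$,
\[
|\varphi_t(s,\theta,w)-\varphi_t(s,\theta',w')|\le L\big(|\theta-\theta'|+|w-w'|\big).
\]
\item[$(iii)$] $\xi,\partial_s\xi\in\Lc^{2,2}$ and
$\tilde f,\partial_s\tilde f\in\Lb^{1,2,2}$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite[Theorem 4.3]{HP}, except that the differentiability in
$(i)$ is there required to be uniform in $(t,\omega,w)$, which we do not need. By $(ii)$,
$\nabla f$ is $L$--Lipschitz in $p$.

\begin{assumption}\label{A2}
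There is $\kappa\ge0$ such that
\begin{equation}\label{eq:A2}
|\nabla f_t(s,p,\theta,w)-\nabla f_t(s,p,\theta',w')|
\le(L+\kappa|p|)\big(|\theta-\theta'|+|w-w'|\big).
\end{equation}
If $\kappa>0$, then in addition $|\partial_s\xi|$ and $|\partial_sf|$ are bounded by a
constant $\Lambda$.
\end{assumption}

\begin{remark}
With $\kappa=0$, \eqref{eq:A2} is the bound on $\delta\nabla g$ used in Step 2 of the proof
of \cite[Theorem 3.5]{HP}, from which \cite[Theorem 4.3]{HP} is deduced. So our result
covers every case to which that argument applies. As $p$ is arbitrary, $\kappa=0$ forces
$f$ to be affine in $\theta$. The case $\kappa>0$ allows any generator with Lipschitz
$\partial_\theta f$, provided $\partial_s\xi$ and $\partial_sf$ are bounded. It requires no
smallness, and $\xi$ and $f$ themselves may be unbounded.
\end{remark}

The system attached to \eqref{eq:bsvie} in \cite{HP} has unknowns
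$\Uc=(\mathcal Y,\mathcal Z,\mathcal N)$, $U$ and $\partial U$. With
$\theta:=(\mathcal Y,\mathcal Z)$, it reads
\begin{equation}\label{eq:S}\tag{$\mathcal S_f$}
\begin{aligned}
\Uc&\ \text{ solves }\
\BSDE\big(\xi(T),\,f_r(r,\theta_r,\Theta^r_r)-\partial Y^r_r\big),\\
U^s&\ \text{ solves }\
\BSDE\big(\xi(s),\,f_r(s,\Theta^s_r,\theta_r)\big),&&s\in[0,T],\\
\partial U^s&\ \text{ solves }\
\BSDE\big(\partial_s\xi(s),\,\nabla f_r(s,\partial\Theta^s_r,\Theta^s_r,\theta_r)\big),
&&s\in[0,T].
\end{aligned}
\end{equation}

\begin{definition}
A solution to \eqref{eq:bsvie} is a family $U\in\Hs$ such that $U^s$ solves
$\BSDE(\xi(s),f_r(s,\Theta^s_r,\Theta^r_r))$ for every $s$. A solution to \eqref{eq:S} is a
triple $(\Uc,U,\partial U)$ satisfying it, with $\Uc\in\B$, $U\in\Hs$, and
$\partial U\in C([0,T];\B)$ jointly measurable.
\end{definition}

When two sets of data are compared, $\delta$ denotes the first object minus the second. We
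evaluate differences of generators along the first solution:
\[
\delta_1f_r(s):=(f^1-f^2)_r(s,\Theta^{1,s}_r,\theta^1_r),\qquad
\delta_1\nabla f_r(s):=(\nabla f^1-\nabla f^2)_r
(s,\partial\Theta^{1,s}_r,\Theta^{1,s}_r,\theta^1_r).
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item[$(i)$] The map $(\Uc,U,\partial U)\mapsto U$ is a bijection from the solutions to
\eqref{eq:S} onto the solutions to \eqref{eq:bsvie}, and
$(\mathcal Y,\mathcal Z)=\D\Theta$. In particular, one problem is well--posed if and only
if the other is.
\item[$(ii)$] Every solution to \eqref{eq:bsvie} satisfies, with $C=C(L,T)$,
\[
\|U\|_{\Hs}\le C\big(\|\xi\|_{\Lc^{2,2}}+\|\partial_s\xi\|_{\Lc^{2,2}}
+\|\tilde f\|_{\Lb^{1,2,2}}+\|\partial_s\tilde f\|_{\Lb^{1,2,2}}\big).
\]
\item[$(iii)$] If Assumption \ref{A2} also holds, then \eqref{eq:bsvie} has a unique
solution. For two sets of data satisfying both assumptions with the same constants, we
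have, with $C=C(L,T,\kappa,\Lambda)$,
\[
\|\delta U\|_{\Hs}\le C\big(\|\delta\xi(T)\|_{\Lc^2}+\|\delta\partial_s\xi\|_{\Lc^{2,2}}
+\|(\delta_1f_r(r))_{r\le T}\|_{\Lb^{1,2}}+\|\delta_1\nabla f\|_{\Lb^{1,2,2}}\big).
\]
\end{enumerate}
\end{theorem}

The same proof handles the more general system of \cite[Theorem 3.5]{HP}. Set
\[
\Delta:=\sup_{s\in[0,T]}\big(\|\delta\xi(s)\|_{\Lc^2}+\|\delta\partial_s\xi(s)\|_{\Lc^2}
+\|\delta_1f(s)\|_{\Lb^{1,2}}+\|\delta_1\nabla f(s)\|_{\Lb^{1,2}}\big).
\]

\begin{corollary}\label{cor:system}
Let Assumptions \ref{A1} and \ref{A2} hold, the dimension of $\mathcal Y$ being now
arbitrary. Replace the first line of \eqref{eq:S} by
$\BSDE(\zeta,h_r(\theta_r,\Theta^r_r,\partial Y^r_r))$, where $\zeta\in\Lc^2$ and $h$ is
progressive and $L$--Lipschitz, with $h(0,0,0)\in\Lb^{1,2}$. This system has a unique
solution. For two sets of data with the same constants, and with $\delta_1h:=h^1-h^2$
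evaluated along the first solution,
\[
\tn{\delta\Uc}_0+\|\delta U\|_{\Hs}+\sup_s\tn{\delta\partial U^s}_0
\le C\big(\|\delta\zeta\|_{\Lc^2}+\|\delta_1h\|_{\Lb^{1,2}}+\Delta\big).
\]
Taking the first set of data to be zero gives the \emph{a priori} estimate.
\end{corollary}

\section{Failure of uniqueness}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $T=1$, $d=2$, and let $X$ be a real Brownian motion in its augmented filtration. Put
$\xi(s):=(s,0)$. There is a generator $f$, depending only on $(t,\omega,y,v)$ and vanishing
for $v=0$, such that
\begin{enumerate}
\item[$(i)$] $f$ is $1$--Lipschitz in $v$ and smooth in $y$, and $f$, $\partial_yf$,
$\partial^2_{yy}f$ are uniformly bounded;
\item[$(ii)$] \eqref{eq:bsvie} has two distinct solutions, both in $C^1([0,1];\B)$.
\end{enumerate}
\end{theorem}

By $(i)$, Assumption \ref{A1} holds, together with the uniform differentiability required
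in \cite{HP}. Hence the uniqueness and stability assertions of \cite[Theorem 4.3]{HP} fail.
By Theorem \ref{thm:main}$(i)$, so do those of \cite[Theorem 3.5]{HP}.

The idea is to use time intervals accumulating at $1$, and to let the diagonal on each
interval produce a larger diagonal on the preceding one.

\begin{proof}
\textbf{Step 1: the second diagonal.} For $k\ge1$, let $I_k:=(1-2^{1-k},1-2^{-k}]$ and
$\ell_k:=2^{-k-7}$. Split $I_k$ into $2^{k+14}$ cells of length $\ell_k^2$. For a cell
$J=(a,b]\subset I_k$, It\^o's formula gives
\[
\eps_J:=\sin\frac{X_b-X_a}{\ell_k}=\int_J\rho_t\,\dd X_t,\qquad
\rho_t:=\frac1{\ell_k}\exp\Big(-\frac{b-t}{2\ell_k^2}\Big)\cos\frac{X_t-X_a}{\ell_k},
\quad t\in J.
\]
Note that $|\rho_t|\le1/\ell_k$ and $\E[\rho_t]=\e^{-1/2}/\ell_k$. Fix a smooth function
$\chi:\R\to[0,1]$ with compact support in $(0,1)$ and integral $1/2$, and put
$\chi_J(s):=\chi((s-a)/\ell_k^2)$. Let $q:=\sqrt{\e}/64<1/32$, and define
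\[
V_t:=q^{k+1}\chi_J(t)\rho_t,\quad t\in J\subset I_k,\qquad G_k:=\int_{I_k}V_t\,\dd t .
\]
On $I_k$ we have $|V|\le m_k:=q^{k+1}/\ell_k$. The variable $G_k$ depends only on the
increments of $X$ within $I_k$, and
\begin{equation}\label{eq:mean}
\E[G_k]=q^{k+1}\,2^{-k-1}\,\e^{-1/2}\,2^{k+7}=q^k .
\end{equation}

\textbf{Step 2: the generator.} Let $\pi_k$ be the projection of $\R$ onto $[-m_k,m_k]$. Set
\[
f_r(y,v):=\Big(0,\ \pi_{k+1}(v_2)\sum_{J\subset I_k}\chi_J(y_1)\,\eps_J\Big),
\quad r\in I_{k+1},\ k\ge1,
\]
and $f_r:=0$ at all other times. This is progressive, because the cells of $I_k$ precede
$I_{k+1}$. The functions $\chi_J$ have disjoint supports, so $f$ is $1$--Lipschitz in $v$.
For $j\le2$ and $r\in I_{k+1}$, we also have
$|\partial_{y_1}^jf_r|\le Cm_{k+1}\ell_k^{-4}\le C'(32q)^k\le C'$. This proves $(i)$.

\medskip
\textbf{Step 3: the two solutions.} As $f$ vanishes for $v=0$, one solution is
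$Y^s_t=(s,0)$, $Z=0$, $N=0$.

For the other, let $U^s$ solve $\BSDE(\xi(s),f_r(Y^s_r,(0,V_r)))$. By Lemma \ref{lem:reg}
below, $s\mapsto U^s$ is $C^1$. The first coordinate of $Y^s$ equals $s$, the first
coordinate of $Z^s$ vanishes, and $N^s=0$. For $s\in J\subset I_k$, the driver of the second
coordinate is therefore $\chi_J(s)\eps_JV_r\mathbf 1_{I_{k+1}}(r)$, and it is zero for
$s\in\{0,1\}$. Hence the second coordinate of $Z^s_t$ is
\[
\sum_J\chi_J(s)\,\Gamma^J_t,\qquad\text{where}\quad
\eps_JG_{k+1}=\int_0^1\Gamma^J_t\,\dd X_t\quad\text{for }J\subset I_k .
\]
By independence and \eqref{eq:mean}, $\E_t[\eps_JG_{k+1}]=q^{k+1}\E_t[\eps_J]$ for
$t\le\sup I_k$. So $\Gamma^J=0$ before $J$, and $\Gamma^J=q^{k+1}\rho$ on $J$. For each
$t<1$, the sum above thus has finitely many non--zero terms, and is continuous in $s$. Its
value at $s=t\in J$ is $q^{k+1}\chi_J(t)\rho_t=V_t$.

We have shown that $Z^t_t=(0,V_t)$. Thus $U\in\Hs$ solves \eqref{eq:bsvie}, and $V\ne0$ by
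\eqref{eq:mean}.
\end{proof}

In this example, the Lipschitz constant of $\partial_yf_r$ in $v$ is of order
$\ell_k^{-2}$ on $I_{k+1}$. This is how \eqref{eq:A2} fails.

\section{Analysis of the BSVIE}\label{sec:analysis}

Throughout this section, $C$ depends only on $(L,T)$, and on $(\kappa,\Lambda)$ when
Assumption \ref{A2} is used. It never depends on $c$.

\subsection{Two classical estimates}

\begin{lemma}\label{lem:bsde}
Let $U\in\B$ solve $\BSDE(\zeta,F)$, with $|F|\le L|\Theta|+\alpha+\beta$ for non--negative
processes $\alpha$ and $\beta$. For $c\ge c_0:=1+4L+4L^2$,
\begin{equation}\label{eq:bsde}
\tn{U}_c\le C\bigg(\e^{cT/2}\|\zeta\|_{\Lc^2}
+\Big\|\int_0^T\e^{cr/2}\alpha_r\,\dd r\Big\|_{\Lc^2}+c^{-1/2}\|\beta\|_c\bigg).
\end{equation}
If $|\zeta|\le\Lambda$ and $|F|\le L|\Theta|+\Lambda$, then
$\E_t\int_t^T|\Theta_r|^2\dd r\le C\Lambda^2$ for all $t$. Finally, a BSDE with terminal
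value in $\Lc^2$ and a Lipschitz generator whose value at zero is in $\Lb^{1,2}$ has a
unique solution in $\B$.
\end{lemma}

\begin{proof}
Let $M:=\int Z^\top\dd X+N$ and $Y^*:=\sup_t\e^{ct/2}|Y_t|$. Young's inequality gives
$2Y\cdot F\le c|Y|^2+\frac12|\sigma^\top Z|^2+\frac2c\beta^2+2|Y|\alpha$. So, by It\^o's
formula,
\begin{gather*}
\e^{ct}|Y_t|^2+\frac12\int_t^T\e^{cr}\dd[M]_r\le R-2\int_t^T\e^{cr}Y_{r-}\cdot\dd M_r,\\
R:=\e^{cT}|\zeta|^2+2Y^*\int_0^T\e^{cr/2}\alpha_r\,\dd r
+\frac2c\int_0^T\e^{cr}\beta_r^2\,\dd r .
\end{gather*}
By the Burkholder--Davis--Gundy inequality, the supremum of the stochastic integral has
expectation at most $C\E[Y^*(\int_0^T\e^{cr}\dd[M]_r)^{1/2}]<\infty$. Taking expectations
at $t=0$ gives $\E\int_0^T\e^{cr}\dd[M]_r\le2\E[R]$. Taking the supremum in $t$ then gives
$\E[(Y^*)^2]\le C\E[R]$. Absorbing the factor $Y^*$ in $R$ yields \eqref{eq:bsde}.

For the conditional bound, apply \eqref{eq:bsde} on $[t,T]$ to $\mathbf 1_AU$, with
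$A\in\Fc_t$ and $c=c_0$. A BSDE with a given driver $F\in\Lb^{1,2}$ is solved by the
Galtchouk--Kunita--Watanabe decomposition of $\E_t[\zeta+\int_0^TF_r\dd r]$. For a Lipschitz
generator, \eqref{eq:bsde} shows that the Picard map is a contraction of
$(\K,\|\cdot\|_c)$ for large $c$.
\end{proof}

The next lemma is a form of Fefferman's inequality. When $\kappa=0$ we use it only for
constant $\gamma$, in which case the Cauchy--Schwarz inequality would do.

\begin{lemma}\label{lem:feff}
If $\gamma,\beta\ge0$ are progressive and $\E_t\int_t^T\gamma_r^2\,\dd r\le K^2$ for all
$t$, then $\|\gamma\beta\|_{\Lb^{1,2}}\le2K\|\beta\|_0$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\gamma$ and $\beta$ are bounded. Let
$A_t:=\int_0^t\gamma_r\beta_r\,\dd r$. By Fubini's theorem,
\[
\E\int_0^TA_t^2\gamma_t^2\,\dd t
=\E\int_0^T\E_r\Big[\int_r^T\gamma_t^2\,\dd t\Big]\dd(A_r^2)\le K^2\E[A_T^2].
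\]
Hence $\E[A_T^2]=2\E\int_0^TA_t\gamma_t\beta_t\,\dd t\le2K\E[A_T^2]^{1/2}\|\beta\|_0$.
\end{proof}

\subsection{The frozen equations and their diagonal}

Let Assumption \ref{A1} hold. For $\theta\in\K$, Lemma \ref{lem:bsde} gives unique solutions
$U^s=U^s[\theta]$ and $\partial U^s=\partial U^s[\theta]$ to the last two lines of
\eqref{eq:S}.

\begin{lemma}\label{lem:reg}
The map $s\mapsto U^s$ belongs to $C^1([0,T];\B)$, and its derivative is $\partial U^s$.
\end{lemma}

\begin{proof}
For fixed $p\in\K$, the map $(s,\Theta)\mapsto\nabla f(s,p,\Theta,\theta)$ is continuous
from $[0,T]\times\K$ to $\Lb^{1,2}$. Indeed, $\partial_s\tilde f(s)$ is continuous by
assumption. The remainder $\nabla f-\partial_s\tilde f(s)$ is continuous in measure and
bounded by $L(|p|+|\Theta|+|\theta|)$, so it is continuous in $L^2(\dd t\otimes\dd\Pb)$ by
Vitali's theorem.

Now $U^{(\eps)}:=\eps^{-1}(U^{s+\eps}-U^s)-\partial U^s$ solves a BSDE with terminal value
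$\int_0^1(\partial_s\xi(s+\lambda\eps)-\partial_s\xi(s))\dd\lambda$, and with driver bounded
by
\[
L|\Theta^{(\eps)}|+\int_0^1\big|
\nabla f(s+\lambda\eps,\partial\Theta^s,\Theta^s+\lambda\eps\,\partial\Theta^s,\theta)
-\nabla f(s,\partial\Theta^s,\Theta^s,\theta)\big|\dd\lambda .
\]
Thus $U^{(\eps)}\to0$ by \eqref{eq:bsde}. Similarly, the driver of
$\partial U^{s'}-\partial U^s$ is bounded by
\[
L|\partial\Theta^{s'}-\partial\Theta^s|+\big|\nabla f(s',\partial\Theta^s,\Theta^{s'},\theta)
-\nabla f(s,\partial\Theta^s,\Theta^s,\theta)\big|,
\]
so $\partial U^{s'}\to\partial U^s$ as $s'\to s$.
\end{proof}

The continuous curve $\partial U$ has a jointly measurable version, obtained as a limit of
step functions. We choose the version of $U$ given pointwise by
$U^s=U^0+\int_0^s\partial U^u\dd u$. For a.e.\ $(t,\omega)$, the map $s\mapsto\Theta^s_t$ is
then absolutely continuous, and
$|\Theta^t_t|^2\le|\Theta^0_t|^2+2\int_0^t|\Theta^s_t||\partial\Theta^s_t|\dd s$.
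Integrating against $\e^{ct}\dd t\otimes\dd\Pb$ gives
\begin{equation}\label{eq:trace}
\|\D\Theta\|_c^2\le\|\Theta^0\|_c^2
+2\int_0^T\|\Theta^s\|_c\,\|\partial\Theta^s\|_c\,\dd s .
\end{equation}
The same inequality holds for the difference of two such families. In particular,
$U[\theta]\in\Hs$, and we can define
\[
\Phi:\K\longrightarrow\K,\qquad\Phi(\theta):=\D\Theta[\theta].
\]
By uniqueness for BSDEs and Remark \ref{rem:diag}, \emph{the solutions to \eqref{eq:bsvie}
are exactly the families $U[\theta]$ with $\Phi(\theta)=\theta$.}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
Let $(\xi^i,f^i)$, $i\in\{1,2\}$, satisfy Assumption \ref{A1} with the same $L$. Let
$\theta^i\in\K$, and let $U^i$, $\partial U^i$, $\Phi^i$ be the corresponding frozen
objects. Suppose that either both sets of data satisfy Assumption \ref{A2} with the same
constants, or $(\xi^1,f^1,\theta^1)=0$. Then, for $c\ge c_0$ and
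$\Delta_c:=\e^{cT/2}\Delta$,
\begin{align}
\sup_s\tn{\delta U^s}_c&\le C\big(\Delta_c+c^{-1/2}\|\delta\theta\|_c\big),\label{eq:k1}\\
\sup_s\tn{\delta\partial U^s}_c&\le C\big(\Delta_c+\|\delta\theta\|_c\big),\label{eq:k2}\\
\|\Phi^1(\theta^1)-\Phi^2(\theta^2)\|_c
&\le C\big(c^{1/4}\Delta_c+c^{-1/4}\|\delta\theta\|_c\big).\label{eq:k3}
\end{align}
\end{proposition}

\begin{proof}
The driver of $\delta U^s$ is bounded by
$L|\delta\Theta^s|+|\delta_1f(s)|+L|\delta\theta|$. So \eqref{eq:k1} is \eqref{eq:bsde} with
$\alpha=|\delta_1f(s)|$ and $\beta=L|\delta\theta|$.

The driver of $\delta\partial U^s$ is bounded by $L|\delta\partial\Theta^s|+\alpha$, where
\[
\alpha:=|\delta_1\nabla f(s)|+\gamma\big(|\delta\Theta^s|+|\delta\theta|\big),\qquad
\gamma:=L+\kappa|\partial\Theta^{1,s}| .
\]
In the first case, this is \eqref{eq:A2}. In the second, it holds with $\gamma=L$, since
$\partial\Theta^1=0$ and $\nabla f^2(s,0,\cdot)=\partial_sf^2(s,\cdot)$ is Lipschitz. We
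always have $\E_t\int_t^T\gamma_r^2\,\dd r\le C$. This is clear when $\gamma=L$. Otherwise
$\kappa>0$, so $\partial U^{1,s}$ has terminal value bounded by $\Lambda$ and driver bounded
by $L|\partial\Theta^{1,s}|+\Lambda$, and Lemma \ref{lem:bsde} applies. By Lemma
\ref{lem:feff},
\[
\Big\|\int_0^T\e^{cr/2}\alpha_r\,\dd r\Big\|_{\Lc^2}
\le\Delta_c+C\big(\|\delta\Theta^s\|_c+\|\delta\theta\|_c\big),
\]
and \eqref{eq:k2} follows from \eqref{eq:bsde} and \eqref{eq:k1}.

Finally, insert \eqref{eq:k1} and \eqref{eq:k2} into \eqref{eq:trace}. As $c\ge1$,
\[
\|\D\delta\Theta\|_c^2
\le C\big(\Delta_c+c^{-1/2}\|\delta\theta\|_c\big)\big(\Delta_c+\|\delta\theta\|_c\big)
\le C\big(c^{1/4}\Delta_c+c^{-1/4}\|\delta\theta\|_c\big)^2 .\qedhere
\]
\end{proof}

\subsection{Well--posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: parts $(ii)$ and $(iii)$.} Fix $c\ge c_0$ such that $Cc^{-1/4}\le1/2$ in
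\eqref{eq:k3}. For identical data we have $\Delta=0$, so under Assumption \ref{A2} the map
$\Phi$ is a contraction of $(\K,\|\cdot\|_c)$. This gives existence and uniqueness.

If $\theta^i=\Phi^i(\theta^i)$ for $i\in\{1,2\}$, in either case of Proposition
\ref{prop:key}, then \eqref{eq:k3} gives $\|\delta\theta\|_c\le C\Delta$. By \eqref{eq:k1},
\begin{equation}\label{eq:stab}
\|\delta U\|_{\Hs}\le C\Delta .
\end{equation}
With $(\xi^1,f^1,\theta^1)=0$, this is $(ii)$. To obtain the estimate in $(iii)$, note that
$\delta\xi(s)=\delta\xi(T)-\int_s^T\delta\partial_s\xi(u)\dd u$ and, by the chain rule,
$\delta_1f_r(s)=\delta_1f_r(r)+\int_r^s\delta_1\nabla f_r(u)\dd u$. By Minkowski's
inequality, $\Delta$ is therefore at most a constant times the right--hand side in $(iii)$.

\medskip
\textbf{Step 2: the dynamics of the diagonal.} Let $\theta\in\K$ and $U=U[\theta]$. The
process $Y^t_t=Y^0_t+\int_0^t\partial Y^u_t\dd u$ is c\`adl\`ag and belongs to
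$\mathbb S^2$. The equation for $\partial U^u$ on $[u,t]$ gives
\[
Y^t_t=Y^0_t+\int_0^t\bigg(\partial Y^u_u
-\int_u^t\nabla f_r(u,\partial\Theta^u_r,\Theta^u_r,\theta_r)\,\dd r
+\int_u^t(\partial Z^u_r)^\top\dd X_r+\partial N^u_t-\partial N^u_u\bigg)\dd u .
\]
The curve
$u\mapsto(\mathbf 1_{(u,T]}\partial Z^u,\ \partial N^u-\partial N^u_{\cdot\wedge u})$ is
bounded and right--continuous in $\mathbb H^2\times\mathbb M^2$, hence Bochner integrable.
So we may exchange the order of integration, and
$\widetilde N:=N^0+\int_0^T(\partial N^u-\partial N^u_{\cdot\wedge u})\dd u$ belongs to
$\mathbb M^2$. Moreover,
\[
\int_0^r\nabla f_r(u,\partial\Theta^u_r,\Theta^u_r,\theta_r)\,\dd u
=f_r(r,\Theta^r_r,\theta_r)-f_r(0,\Theta^0_r,\theta_r),\qquad
\int_0^r\partial Z^u_r\,\dd u=Z^r_r-Z^0_r .
\]
Using the equation for $U^0$, and $Y^T_T=\xi(T)$, we conclude that
\begin{equation}\label{eq:diag}
(\D\Theta,\widetilde N)\ \text{ solves }\
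\BSDE\big(\xi(T),\,f_r(r,\Theta^r_r,\theta_r)-\partial Y^r_r\big).
\end{equation}

\textbf{Step 3: part $(i)$.} If $U$ solves \eqref{eq:bsvie}, then $U=U[\theta]$ with
$\theta=\D\Theta$, and \eqref{eq:diag} is the first line of \eqref{eq:S}. So
$((\D\Theta,\widetilde N),U,\partial U[\theta])$ solves \eqref{eq:S}.

Conversely, let $(\Uc,U,\partial U)$ solve \eqref{eq:S}, and put
$\theta=(\mathcal Y,\mathcal Z)$. Then $U=U[\theta]$ and $\partial U=\partial U[\theta]$. By
\eqref{eq:diag}, $\Uc-(\D\Theta,\widetilde N)$ solves a BSDE with terminal value zero and
driver bounded by $2L|\theta-\D\Theta|$. It vanishes by \eqref{eq:bsde}. Hence
$\theta=\Phi(\theta)$, so $U$ solves \eqref{eq:bsvie} and determines the whole triple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:system}]
Lemma \ref{lem:reg} and Proposition \ref{prop:key} do not require $\theta$ and $\Theta$ to
have the same dimension. For an input $\theta$, let $\Uc[\theta]$ solve
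$\BSDE(\zeta,h_r(\theta_r,\Phi(\theta)_r,\partial Y^r_r[\theta]))$. Solutions to the system
correspond to fixed points of $\theta\mapsto(\mathcal Y,\mathcal Z)[\theta]$. Since
$\|\D\delta\partial Y\|_c\le\sqrt T\sup_s\tn{\delta\partial U^s}_c$, the bounds
\eqref{eq:bsde}, \eqref{eq:k2} and \eqref{eq:k3} give
\[
\tn{\delta\Uc}_c\le C\e^{cT/2}\big(\|\delta\zeta\|_{\Lc^2}+\|\delta_1h\|_{\Lb^{1,2}}
+\Delta\big)+Cc^{-1/2}\|\delta\theta\|_c .
\]
For large $c$, the map is thus a contraction. At two fixed points, the last term can be
absorbed in the left--hand side, and \eqref{eq:k1}--\eqref{eq:k3} bound the other
components.
\end{proof}

{\small
\begin{thebibliography}{10}

\bibitem{DT} F.~Delbaen and S.~Tang. Harmonic analysis of stochastic equations and backward
stochastic differential equations. \emph{Probab. Theory Related Fields}, 146:291--336, 2010.

\bibitem{EPQ} N.~El Karoui, S.~Peng, and M.-C.~Quenez. Backward stochastic differential
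equations in finance. \emph{Math. Finance}, 7:1--71, 1997.

\bibitem{Ham} Y.~Hamaguchi. Extended backward stochastic Volterra integral equations and
their applications to time--inconsistent stochastic recursive control problems.
arXiv:2004.14346.

\bibitem{Her} C.~Hern\'andez. On quadratic multidimensional type--I BSVIEs, infinite
families of BSDEs and their applications. arXiv:2111.11131.

\bibitem{HP} C.~Hern\'andez and D.~Possama\"i. A unified approach to well--posedness of
type--I backward stochastic Volterra integral equations. arXiv:2007.12258, 2020.

\bibitem{LP} Q.~Lei and C.~S.~Pun. A Malliavin calculus approach to backward stochastic
Volterra integral equations. arXiv:2412.19236.

\bibitem{Lin} J.~Lin. Adapted solution of a backward stochastic nonlinear Volterra integral
equation. \emph{Stoch. Anal. Appl.}, 20:165--183, 2002.

\bibitem{Wang} H.~Wang. Extended backward stochastic Volterra integral equations,
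quasilinear parabolic equations, and Feynman--Kac formula. arXiv:1908.07168.

\bibitem{WY} H.~Wang and J.~Yong. Time--inconsistent stochastic optimal control problems and
backward stochastic Volterra integral equations. arXiv:1911.04995.

\bibitem{Yong} J.~Yong. Well--posedness and regularity of backward stochastic Volterra
integral equations. \emph{Probab. Theory Related Fields}, 142:21--77, 2008.

\end{thebibliography}}

\end{document}
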